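\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ex}[thm]{Example}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{qu}{Question}

\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\T}{\mathcal T}
\newcommand{\W}{\mathcal W}
\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bK}{\mathbb K}
\newcommand{\V}{\mathbf V}
\newcommand{\w}{\omega}
\newcommand{\nowt}{\varnothing}
\newcommand{\res}{\mathord{\upharpoonright}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\cf}{cf}

\begin{document}
\title{On normal spaces with a sharp base}
\author{Claude}
\date{Autonomous unpublished manuscript}

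\begin{abstract}
A base is \emph{sharp} if, given infinitely many of its members with a
common point, their finite intersections form a local base at that point.
Good, Knight and Mohamad asked whether collectionwise normal spaces with a
sharp base are metrizable and whether a Dowker space can have a sharp
base. We show that both questions are independent of ZFC. If $V=L$, every
normal space with a sharp base has a uniform base. On the other hand, it
is consistent that there is a collectionwise normal Dowker space with a
$\sigma$-disjoint sharp base. This also gives a consistent negative answer
to the old question of whether every normal space with a $\sigma$-disjoint
base is paracompact.
\end{abstract}
\maketitle

By a theorem of Alexandroff \cite{al}, collectionwise normality is all
that a space with a uniform base needs in order to be metrizable. (All
spaces here are $T_1$.) Sharp bases, due to Alleche, Arhangel'ski\u\i\ and
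Calbrix \cite{AAC}, are a weakening of uniform bases for which many
metrization theorems survive. Good, Knight and Mohamad \cite{GKM} asked
whether Alexandroff's theorem is one of them. We show that it is in the
constructible universe, and that in another model of set theory it fails
so badly that the space need not even be countably paracompact.

\begin{defn}
A base $\B$ for a space $X$ is
\begin{enumerate}
\item \emph{sharp} if $\{\bigcap_{j\le n}B_j:n\in\w\}$ is a local base at
$x$ for every injective sequence $(B_n)_{n\in\w}$ in $\B$ and every
$x\in\bigcap_nB_n$;
\item \emph{uniform} if $\{B_n:n\in\w\}$ is a local base at $x$ for every
such sequence and point;
\item \emph{$\sigma$-disjoint} if it is the union of countably many
families of pairwise disjoint sets.
\end{enumerate}
A \emph{Dowker space} is a normal space that is not countably paracompact
or, equivalently, not countably metacompact.
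\end{defn}

The traces of a sharp (or uniform) base on a subspace again form a sharp
(or uniform) base. The other facts we need about these bases are collected
in the next theorem; they come from \cite{al}, \cite{AAC} and \cite{AJRS}
(see also \cite{GKM}).

\begin{thm}\label{known}
\leavevmode
\begin{enumerate}
\item Every space with a sharp base has one that is point countable.
\item Metacompact spaces with a sharp base are developable.
\item The spaces with a uniform base are exactly the metacompact
developable spaces. The collectionwise normal ones are metrizable.
\end{enumerate}
\end{thm}

A regular space with a sharp base is known to be metrizable if it is
separable, locally compact or countably compact \cite{AAC,AJRS}, if it is
a GO space \cite{BL}, or if it is $\w_1$-compact or monotonically normal
\cite{GKM}. Pseudocompactness is not enough (see \cite{GKM} and the
correction in \cite{BG}). The effect of normality is the subject of
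Questions 1, 2 and 3 of \cite{GKM}. These ask, among other things, whether
a collectionwise normal space with a sharp base must be metrizable,
whether some Dowker space has a sharp base, and whether a normal space
with a sharp base must be developable.

There is a much older problem nearby. Nagami \cite{Na} proved that normal,
countably paracompact, screenable spaces are paracompact. Normal
screenable spaces that are not paracompact were constructed by Rudin
\cite{Ru} from $\diamondsuit^{++}$ and by Balogh \cite{Ba98} in ZFC. These
examples leave open whether a normal space with a $\sigma$-disjoint base
must be paracompact (see \cite{Ru} and \cite{Pe}), and we know of no
earlier consistency result in either direction. A single space gives a
consistent answer to all of these questions.

\begin{ex}\label{dowker}
If ZFC is consistent, then so is the existence of a zero-dimensional,
locally metrizable, collectionwise normal Dowker space with a
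$\sigma$-disjoint sharp base of cardinality $\aleph_1$.
\end{ex}

\begin{proof}
We force a tree of finite subsets of $\w_1$, and the points of the space
are certain branches of this tree. They are topologized like the spaces of
maximal complete subgraphs of Bell and Ginsburg \cite{BeG}. We then
iterate forcings that add partitions into open sets, taking care that one
piece of each partition is `large'. This yields enough partitions for
collectionwise normality, but any countably many large sets will still
meet. The plan of adding separations one at a time, and using elementary
submodels to see that countable metacompactness fails, is modelled on
Balogh's constructions \cite{Ba96,Ba98}.

Abraham and Shelah \cite{AS} (see also the introduction to \cite{BGP})
proved that the following is consistent relative to ZFC:
$2^{\aleph_1}=\aleph_2$, and there are clubs $D_\xi\subseteq\w_1$, for
$\xi<\w_2$, any uncountably many of which have finite intersection. Let
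the ground model $\V$ satisfy this statement. \emph{The letter $S$, with
or without decorations, always denotes a countable subset of $\w_2$
belonging to $\V$.}

\begin{claim}\label{cover}
In $\V$ there is a family $\T$ of at most $\aleph_1$ non-empty subsets of
$\w_2$ such that each set $\w_2\setminus S$ is the union of countably many
members of $\T$.
\end{claim}

Take uncountable sets $A_\xi\subseteq\w_1$, for $\xi<\w_2$, with pairwise
countable intersections; such sets exist in ZFC \cite[Chapter II]{Ku}. Let
$\T$ consist of the non-empty sets of the form $\{\xi:\beta\notin D_\xi\}$
or $\{\xi:\beta\in A_\xi\}$, where $\beta<\w_1$. Given $S$, choose a
countably infinite $Y\subseteq\w_1$ contained in $D_\eta$ for all
$\eta\in S$. The sets $\{\xi:\beta\notin D_\xi\}$, for $\beta\in Y$, miss
$S$. They cover $\w_2$ except for the countably many $\nu$ with
$Y\subseteq D_\nu$. For each such $\nu\notin S$, pick
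$\beta\in A_\nu\setminus\bigcup_{\eta\in S}A_\eta$. Then
$\{\xi:\beta\in A_\xi\}$ contains $\nu$ and misses $S$. This proves the
claim.

\medskip
In $\V$, assign to each $\alpha<\w_1$ a number $\ell(\alpha)\in\w$ and a
set $T_\alpha\in\T$, so that each pair in $\w\times\T$ is used uncountably
often. A \emph{chain} is a subset of $\w_1$ on which $\ell$ is strictly
increasing. A set $u\subseteq\w_1$ is \emph{$(S,m)$-free} if
\[
T_\alpha\cap S=\nowt\quad\text{and}\quad\ell(\alpha)\ge m
\qquad\text{for all }\alpha\in u,
\]
and it is \emph{$S$-free} if it is $(S,0)$-free. A family of non-empty
finite chains is \emph{large} if it has an $(S,m)$-free member for every
$S$ and every $m\in\w$. Since $S$ ranges over $\V$, largeness is absolute
between extensions of $\V$.

We define a finite support iteration $\bP=\bP_{\w_2}$ with iterands
$\bQ_\xi$, and write $\V_\xi$ for the extension of $\V$ by $\bP_\xi$.

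A condition in $\bQ_0$ is a pair $(a,\sigma)$, where $a\subseteq\w_1$ is
finite and $\sigma$ is a family of chains contained in $a$ that contains
$\nowt$ and is closed under initial segments. We let
$(b,\tau)\le(a,\sigma)$ if $a\subseteq b$, $\sigma\subseteq\tau$ and
$s\cap a\in\sigma$ for all $s\in\tau$. Let $\Sigma$ be the union of the
families $\sigma$ occurring in the generic filter, and call its members
\emph{strings}. Initial segments of strings are strings, and
\begin{equation}\label{trace}
(a,\sigma)\text{ forces that }s\cap a\in\sigma\text{ for every string }s.
\end{equation}
Two finite sets are \emph{incompatible} if no string contains their union.

For odd $\xi$, let $\bQ_\xi$ be Cohen forcing.

At an even stage $\xi>0$, a bookkeeping function gives us a pair
$(\cP_\xi,\W_\xi)\in\V_\xi$ of families of non-empty strings. We call
$\xi$ \emph{active} if $\cP_\xi$ is large; if it is not, we replace both
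families by $\nowt$. A pair $(s,c)$, where $s$ is a string, is
\emph{permitted at $\xi$} if either
\begin{enumerate}
\item[(P1)] $c=\nowt$ and $s$ contains a member of $\cP_\xi$, or
\item[(P2)] $c\in\W_\xi$, $c\subseteq s$ and $\xi\in T_{\max s}$.
\end{enumerate}
The conditions in $\bQ_\xi$ are the finite sets $f$ of permitted pairs
such that $s$ and $s'$ are incompatible whenever $(s,c),(s',c')\in f$ and
$c\ne c'$. They are ordered by reverse inclusion. Let $C_\xi$ be the union
of the generic filter. We say that $u\subseteq\w_1$ \emph{has
$\xi$-colour $c$} if $s\subseteq u$ for some $s$ with $(s,c)\in C_\xi$.

For $r\in\bP$ write $r(0)=(a_r,\sigma_r)$; we always count $0$ as a member
of $\supp r$. Call $r$ \emph{determined} if each $r(\xi)$ is (the
canonical name of) an element of $\V$, and $s\in\sigma_r$ whenever $\xi>0$
is even and $(s,c)\in r(\xi)$. The usual induction on $\max\supp r$ shows
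that the determined conditions are dense. By \eqref{trace}, the
incompatibility requirement on $r(\xi)$ in a determined condition says
just that
\begin{equation}\label{inc}
\text{if $(s,c),(s',c')\in r(\xi)$ and $c\ne c'$, no member of $\sigma_r$
contains $s\cup s'$.}
\end{equation}

Let $r$ be determined and $0\in R\subseteq\supp r$. The
\emph{$R$-pattern} of $r$ is obtained from $r\res R$ by replacing, in the
values at even coordinates, each element of $a_r$ by its position in the
increasing enumeration of $a_r$. For each $R$ there are only countably
many $R$-patterns. Two determined conditions $r,r'$ are \emph{twins} if,
with $\rho=a_r\cap a_{r'}$ and $R=\supp r\cap\supp r'$, they have the same
$R$-pattern and
\[
\rho<a_r\setminus\rho<a_{r'}\setminus\rho .
\]
Here $u<v$ means that every element of $u$ is below every element of $v$.

\begin{claim}\label{twins}
Let $r,r'$ be twins, with $\rho$ and $R$ as above. Suppose that
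$q\in\sigma_r$ and $t\in\sigma_{r'}$ are $R$-free and disjoint from
$\rho$, and that $q\cup t$ is a chain. Then $r$ and $r'$ have a common
extension $r''$ with $a_{r''}=a_r\cup a_{r'}$ and
\[
\sigma_{r''}=\sigma_r\cup\sigma_{r'}\cup
\{q\cup u:u\text{ is an initial segment of }t\}.
\]
\end{claim}

The family $\sigma_{r''}$ consists of chains and is closed under initial
segments. The order isomorphism from $a_r$ to $a_{r'}$ fixes $\rho$
pointwise, so $\sigma_r$ and $\sigma_{r'}$ contain the same subsets of
$\rho$. If $z\in\sigma_{r'}$, then $z\cap a_r=z\cap\rho$ is an initial
segment of $z$, and hence lies in $\sigma_r$. The same holds with $r$ and
$r'$ interchanged. Moreover $(q\cup u)\cap a_r=q$ and
$(q\cup u)\cap a_{r'}=u$. Thus $r''(0)$ extends both $r(0)$ and $r'(0)$.

For $\xi>0$ put $r''(\xi)=r(\xi)\cup r'(\xi)$. We check by induction on
$\xi$ that $r''\res\xi$ is a common extension of $r\res\xi$ and
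$r'\res\xi$. The twins agree at odd coordinates in $R$, and a pair forced
to be permitted remains so. Hence only \eqref{inc} needs attention.
Suppose that $(s,c),(s',c')\in r''(\xi)$ and
$s\cup s'\subseteq z\in\sigma_{r''}$. If both pairs belong to $r(\xi)$,
then $c=c'$ because $z\cap a_r\in\sigma_r$; similarly if both belong to
$r'(\xi)$. So let $(s,c)\in r(\xi)$ and $(s',c')\in r'(\xi)$, whence
$\xi\in R$. If $z\in\sigma_r$, then $c'\subseteq s'\subseteq\rho$, so
$(s',c')\in r(\xi)$ and we are in the previous case. The case
$z\in\sigma_{r'}$ is symmetric. Otherwise $s\subseteq q$ and
$s'\subseteq t$. Since $q$ and $t$ are $R$-free, neither pair can satisfy
(P2), and so $c=c'=\nowt$. This proves the claim.

\medskip
By the $\Delta$-system lemma, any uncountable set of determined conditions
contains twins. Claim~\ref{twins}, with $q=t=\nowt$, therefore shows that
each $\bP_\xi$, for $\xi\le\w_2$, is ccc, whichever bookkeeping function
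is used. Consequently cardinals are preserved, and each subset of $\Sigma$
in $\V_{\w_2}$ belongs to $\V_\xi$ for some $\xi<\w_2$. There are only
$\aleph_2^{\aleph_1}=\aleph_2$ nice names for families of finite subsets
of $\w_1$. So we may choose the bookkeeping in the standard way
\cite[Chapter VIII]{Ku} to ensure that
\begin{enumerate}
\item[($*$)] whenever $\cP,\W\in\V_{\w_2}$ are families of non-empty
strings and $\cP$ is large, $(\cP,\W)=(\cP_\xi,\W_\xi)$ for some active
$\xi$.
\end{enumerate}
From now on all statements refer to $\V_{\w_2}$ unless we say otherwise.

For strings $q,q'$, write $q\prec q'$ if $q$ is a proper initial segment
of $q'$ and every string meeting both $q$ and $q'\setminus q$ contains
$q$. This relation is transitive. Indeed, if $q\prec q'\prec q''$, a
string meeting $q$ and $q''\setminus q$ either meets $q'\setminus q$ and
contains $q$, or meets $q''\setminus q'$ and contains $q'$. The next two
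claims give two ways of extending a string in this order.

\begin{claim}\label{step}
Let $q$ be a string and let $Y\in\V$ be an infinite subset of $\w_1$ such
that $q<Y$ and $q\cup\{\beta\}$ is a chain for each $\beta\in Y$.
\begin{enumerate}
\item[(a)] If $\alpha\in\w_1\setminus q$, there is $\beta\in Y$ such that
$q\prec q\cup\{\beta\}$ and no string contains both $\alpha$ and $\beta$.
\item[(b)] Let $\xi$ be active. Suppose either that $q$ contains a member
of $\cP_\xi$, or that $q$ contains a member of $\W_\xi$ and
$\xi\in T_\beta$ for all $\beta\in Y$. Then there is $\beta\in Y$ such
that $q\prec q\cup\{\beta\}$ and $q\cup\{\beta\}$ has a $\xi$-colour.
\end{enumerate}
\end{claim}

We argue by density. Let $r$ be a determined condition with
$q\in\sigma_r$. For (a), we may enlarge $a_r$ so that $\alpha\in a_r$. For
(b), we may assume that $r\res\xi$ forces a particular $w\subseteq q$ to
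lie in $\cP_\xi$, or in $\W_\xi$, as the case may be. Pick
$\beta\in Y\setminus a_r$ and extend $r(0)$ to
\[
\bigl(a_r\cup\{\beta\},\ \sigma_r\cup\{q\cup\{\beta\}\}\bigr).
\]
By \eqref{trace}, this forces every string containing $\beta$ to meet
$a_r$ exactly in $q$. That gives $q\prec q\cup\{\beta\}$ and proves (a).
For (b), there is nothing more to do if $s\subseteq q$ for some
$(s,c)\in r(\xi)$. Otherwise $q\cup\{\beta\}$ is forced to be incompatible
with $s$ for every $(s,c)\in r(\xi)$. We may then add to $r(\xi)$ the
permitted pair $(q\cup\{\beta\},\nowt)$ in the first case, and
$(q\cup\{\beta\},w)$ in the second. This proves the claim.

\begin{claim}\label{join}
For each large family $\cP$ of strings there is a countable set
$S(\cP)\subseteq\w_2$ in $\V$ such that, for every $S(\cP)$-free string
$q$, the family $\{t\in\cP:q\prec q\cup t\}$ is large.
\end{claim}

Work in $\V$. Let $\dot\cP$ be a name for $\cP$, and let $M$ be a
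countable elementary submodel of a sufficiently large $H(\theta)$
containing $\bP$, $\dot\cP$, $\ell$ and $(T_\alpha)_{\alpha<\w_1}$. Put
$S(\cP)=M\cap\w_2$. If $\alpha\in M\cap\w_1$, then the non-empty set
$T_\alpha$ meets $M$. Hence every $S(\cP)$-free set is disjoint from $M$.

Fix an $S(\cP)$-free finite chain $q$, a set $S$, and a number $m$ greater
than all values of $\ell$ on $q$. Consider any condition forcing that $q$
is a string and that $\dot\cP$ is a large family of strings. It suffices
to find an extension forcing that $q\prec q\cup t'$ for some $(S,m)$-free
$t'\in\dot\cP$.

First extend to a determined $r$ such that $q\in\sigma_r$ and
$r\Vdash t\in\dot\cP$ for some non-empty $(S(\cP),m)$-free
$t\in\sigma_r$. Let $\rho=a_r\cap M$ and $R=\supp r\cap M$. Then $\rho$ is
an initial segment of $a_r$ disjoint from $q$ and $t$. For $\gamma<\w_1$
with $\rho\subseteq\gamma$ and for $S'\supseteq R$, consider the following
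statement.
\begin{quote}
There is a determined $r'$ with $a_{r'}\cap\gamma=\rho$ and
$\supp r'\cap S'=R$, having the same $R$-pattern as $r$, and there is a
non-empty $(S',m)$-free $t'\in\sigma_{r'}$, disjoint from $\rho$, such
that $r'\Vdash t'\in\dot\cP$.
\end{quote}
All parameters other than $\gamma$ and $S'$ lie in $M$, including the
$R$-pattern of $r$. If $\gamma,S'\in M$, then $\gamma$ and $S'$ are
subsets of $M$, and $r,t$ witness the statement. So $M$ contains no
counterexample, and by elementarity the statement holds for all $\gamma$
and $S'$ as above.

Apply it with $a_r\subseteq\gamma$ and $S'=S\cup\supp r$. Then $r$ and
$r'$ are twins, and $q,t'$ satisfy the hypotheses of Claim~\ref{twins}.
Let $r''$ be the resulting common extension. The only members of
$\sigma_{r''}$ meeting both $q$ and $t'$ are of the form $q\cup u$. By
\eqref{trace}, $r''$ forces $q\prec q\cup t'$. This proves the claim.

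\medskip
We can now define the space. Let $X$ be the set of all $x\subseteq\w_1$
such that
\begin{enumerate}
\item[(X1)] $x=\bigcup_nq_n$ for some strings
$q_0\prec q_1\prec q_2\prec\cdots$;
\item[(X2)] for each $\alpha\in\w_1\setminus x$ there is $\beta\in x$ such
that no string contains both $\alpha$ and $\beta$;
\item[(X3)] for each active $\xi$, if $x$ contains a member of $\W_\xi$,
then $x$ has a $\xi$-colour.
\end{enumerate}
Each $x\in X$ is a chain of order type $\w$ whose finite initial segments
are strings. In particular, $x$ has at most one $\xi$-colour for each
$\xi$. For finite $u\subseteq\w_1$ let $[u]=\{x\in X:u\subseteq x\}$. We
give $X$ the topology generated by these sets. The finite initial segments
of a point determine a local base at that point, so
$\B=\{[s]:s\in\Sigma\}$ is a base, of cardinality at most $\aleph_1$.

By (X2), each $[\{\alpha\}]$ is clopen, so $X$ is zero-dimensional and
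Hausdorff. Since $\ell$ is one-to-one on each point of $X$, distinct
strings with the same image under $\ell$ determine disjoint basic sets.
Hence $\B$ is $\sigma$-disjoint.

To see that $\B$ is sharp, let $x$ belong to pairwise distinct sets
$[s_j]$, for $j\in\w$, and let $(q_n)$ be as in (X1). The set
$u=\bigcup_js_j$ is an infinite subset of $x$. Given $n$, choose
$\alpha\in u$, then $k\ge n$ with $\alpha\in q_k$, and then
$\beta\in u\setminus q_k$. As $q_k\prec q_l$ for all $l>k$, every string
containing $\alpha$ and $\beta$ contains $q_k$. Thus, for large enough
$J$,
\[
\bigcap_{j\le J}[s_j]\subseteq[\{\alpha,\beta\}]\subseteq[q_n].
\]

The remaining properties depend on $X$ having enough points.

\begin{claim}\label{points}
Let $\Pi$ be a countable, possibly empty, collection of large families of
strings. For every $S_0$ and $m$ there is an $(S_0,m)$-free $x\in X$ that
contains a member of each family in $\Pi$.
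\end{claim}

Since $\bP$ is ccc, each countable subset of $\w_2$ is covered by one in
$\V$. Likewise, some function in $\V$ assigns to each $\xi<\w_2$ a
countable set which contains $S(\cP_\xi)$ if $\xi$ is active. Closing off
in $\V$, we obtain $S\supseteq S_0$ such that $S(\cP)\subseteq S$ for
every $\cP$ in the countable collection
\[
\Pi'=\Pi\cup\{\cP_\xi:\xi\in S\text{ is active}\}.
\]
By Claim~\ref{cover}, write $\w_2\setminus S=\bigcup_{k\in\w}T^k$ with
$T^k\in\T$. Using Claim~\ref{join} and closing off once more, choose a
limit ordinal $\delta<\w_1$ such that the set $\bK$ of $(S,m)$-free
strings contained in $\delta$ satisfies the following.
\begin{enumerate}
\item[(i)] If $q\in\bK$ and $\cP\in\Pi'$, there is $t\in\cP$ with
$q\prec q\cup t\in\bK$.
\item[(ii)] For all $k,n\in\w$, the set
$\{\beta<\delta:T_\beta=T^k,\ \ell(\beta)=n\}$ is cofinal in $\delta$.
\end{enumerate}
For $q\in\bK$ and $k\in\w$, let $Y(q,k)$ be the part above $q$ of a set as
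in (ii), where $n\ge m$ exceeds all values of $\ell$ on $q$. This set
belongs to $\V$ and Claim~\ref{step} applies to it. The extensions of $q$
so obtained belong to $\bK$.

Regard $\bK$, which contains $\nowt$, as a countable forcing notion in
which $q'$ properly extends $q$ when $q\prec q'$. It belongs to $\V_1$.
Choose an odd $\zeta>\sup S$ such that each member of $\Pi'$ is in
$\V_\zeta$. For each of the following properties, the set of $q\in\bK$
having that property belongs to $\V_\zeta$ and is dense.
\begin{enumerate}
\item[(D1)] For $\cP\in\Pi'$: $q$ contains a member of $\cP$. This is
dense by (i).
\item[(D2)] For $j,k\in\w$: $q$ has at least $j$ elements $\beta$ with
$T_\beta=T^k$. Apply Claim~\ref{step}(a) $j$ times, using the sets
$Y(\cdot,k)$.
\item[(D3)] For $\alpha<\w_1$: either $\alpha\in q$, or there is
$\beta\in q$ such that no string contains $\alpha$ and $\beta$. Apply
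Claim~\ref{step}(a).
\item[(D4)] For active $\xi\in S$: $q$ has a $\xi$-colour. Apply (i) to
$\cP_\xi$, and then Claim~\ref{step}(b).
\item[(D5)] For active $\xi\in\zeta\setminus S$: either $q$ has a
$\xi$-colour, or no extension of $q$ in $\bK$ contains a member of
$\W_\xi$. If an extension $q'$ does contain one, apply
Claim~\ref{step}(b) to $q'$ and $Y(q',k)$, where $\xi\in T^k$.
\end{enumerate}
Since $\bQ_\zeta$ is Cohen forcing, $\V_{\zeta+1}$ contains a filter on
$\bK$ generic over $\V_\zeta$. Let $x$ be its union. The filter is
countable and directed, and by (D2) it has no strongest element, so (X1)
holds. Clearly $x$ is $(S,m)$-free. It contains a member of each family in
$\Pi$ by (D1), satisfies (X2) by (D3), and satisfies (X3) for $\xi<\zeta$
by (D4) and (D5).

It remains to check (X3) for active $\xi>\zeta$. Here $x\in\V_\xi$, so we
may use a density argument in $\bQ_\xi$. Suppose that $w\in\W_\xi$ and
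$w\subseteq x$. Let $f\in\bQ_\xi$ be such that $s\not\subseteq x$ for all
$(s,c)\in f$. By (X2), every sufficiently long finite initial segment $q$
of $x$ contains $w$ and is incompatible with all these $s$. Since
$\xi\notin S$, we have $\xi\in T^k$ for some $k$. By (D2), we can
therefore choose such a $q$ with $\xi\in T_{\max q}$. Then
$f\cup\{(q,w)\}$ is a condition giving $x$ a $\xi$-colour. This proves the
claim.

\medskip
Taking $\Pi=\nowt$, we see that $X$ has $(S,m)$-free points for all $S$
and $m$.

Now we show that $X$ is not countably metacompact. The sets
\[
F_n=X\setminus\bigcup\{[\{\alpha\}]:\ell(\alpha)<n\}
\]
are closed and decrease to the empty set. Let $O_n\supseteq F_n$ be open,
and let $\cP^n$ be the family of non-empty strings $s$ with
$[s]\subseteq O_n$. If $m\ge n$, an $(S,m)$-free point lies in $F_n$ and
so has an initial segment in $\cP^n$. Thus each $\cP^n$ is large. By
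Claim~\ref{points}, some point of $X$ contains a member of every $\cP^n$,
and so $\bigcap_nO_n\ne\nowt$. In a countably metacompact space, however,
the $O_n$ could be chosen to have empty intersection. It follows also that
$\B$ is uncountable.

Next we show that $X$ is collectionwise normal. Let $\{H_i:i\in I\}$ be a
non-empty discrete family of closed sets. Put
\[
\W^i=\{s\in\Sigma\setminus\{\nowt\}:[s]\cap H_j=\nowt
\text{ for all }j\ne i\},\qquad \W=\bigcup_{i\in I}\W^i.
\]
Every point of $X$ has an initial segment in $\W$, so $\W$ is large.

We assert that some $\W^i$ is large. Suppose not, and let $S$ and $m$ be
given. Choose an $(S\cup S(\W),m)$-free $q\in\W$, say $q\in\W^i$. There
are $S'\supseteq S$ and $m'\ge m$ such that $\W^i$ has no $(S',m')$-free
member. By Claim~\ref{join}, there is an $(S',m')$-free $t\in\W$ such that
$q\cup t$ is a string. Now $t\in\W^j$ for some $j\ne i$, so
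$[q\cup t]=[q]\cap[t]$ misses every member of the discrete family. The
$(S,m)$-free string $q\cup t$ therefore belongs to $\W^k$ for all
$k\in I$. As $S$ and $m$ were arbitrary, every $\W^k$ is large, a
contradiction.

So by ($*$) there are $i\in I$ and an active $\xi$ with
$(\cP_\xi,\W_\xi)=(\W^i,\W)$. By (X3), every point has exactly one
$\xi$-colour. The colour classes
\[
K_c=\bigcup\{[s]:(s,c)\in C_\xi\}
\]
therefore partition $X$ into open sets. If $c\in\W$, then
$K_c\subseteq[c]$, whilst $K_\nowt\subseteq\bigcup\{[s]:s\in\W^i\}$. Hence
each class meets at most one $H_j$, and the sets
$\bigcup\{K_c:K_c\cap H_j\neq\nowt\}$ are disjoint neighbourhoods of the
sets $H_j$.

Finally, fix $\alpha<\w_1$ and an open cover of the clopen set
$[\{\alpha\}]$. Let $\cP$ consist of the non-empty strings $s$ with
$[s]\cap[\{\alpha\}]=\nowt$. It is large, because an $(S,m)$-free point
with $m>\ell(\alpha)$ has an initial segment in $\cP$. Let $\W$ consist of
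$\cP$ together with the non-empty strings $s$ for which $[s]$ lies in a
member of the cover. As above, ($*$) gives a partition of $X$ into open
colour classes, and their traces on $[\{\alpha\}]$ refine the cover. So
$[\{\alpha\}]$ is paracompact, and it is metrizable by
Theorem~\ref{known}. Thus $X$ is locally metrizable.
\end{proof}

Could such a space be constructed in ZFC? To show that it could not, we
use two results of Fleissner \cite{Fl74} (see also \cite{Ta}). Let
$\kappa$ be a regular uncountable cardinal. A \emph{stationary system} on
$\kappa$ is a family $\{A_f:f\in{}^\kappa\kappa\}$ of stationary subsets
of $\kappa$ such that $f\res\gamma=g\res\gamma$ implies
$A_f\cap(\gamma+1)=A_g\cap(\gamma+1)$.

\begin{thm}[Fleissner]\label{fleissner}
Assume $V=L$.
\begin{enumerate}
\item For every stationary system on a regular uncountable $\kappa$, there
are functions $f_\gamma:\gamma\to\gamma$, for $\gamma<\kappa$, such that
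$\{\gamma\in A_f:f\res\gamma=f_\gamma\}$ is stationary for each
$f\in{}^\kappa\kappa$.
\item Every normal first countable space is collectionwise Hausdorff.
\end{enumerate}
\end{thm}

Our next proof follows the outline of Fleissner's proof of (2). It uses
(1) at regular cardinals, and GCH together with an $\w$-fold repetition at
singular cardinals. Related methods were applied to locally Lindel\"of
spaces by Balogh \cite{Ba86}. Sharpness is what lets us pass from
separating closed discrete sets to finding point finite refinements.

\begin{thm}\label{L}
If $V=L$, then every normal space with a sharp base has a uniform base.
\end{thm}

\begin{proof}
By Theorem~\ref{known}, it is enough to show that a normal space $X$ with
a point countable sharp base $\B$ is metacompact. We use induction on
$\kappa=|\B|$. If $\kappa$ is countable, $X$ is metrizable, so let
$\kappa$ be uncountable and put $\mu=\cf\kappa$. For $x\in X$ write
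$\B(x)=\{B\in\B:x\in B\}$.

By Theorem~\ref{fleissner}(2) and normality, the points of any closed
discrete subset $D$ of $X$ have a discrete family of open neighbourhoods.
Hence
\begin{enumerate}
\item[($\dagger$)] there are open sets $N(y)\ni y$, for $y\in D$, and a
cover $\G\subseteq\B$ of $X$, each member of which meets $N(y)$ for at
most one $y$.
\end{enumerate}

For each non-empty finite $\F\subseteq\B$ with $\bigcap\F\ne\nowt$, pick a
point $p_\F\in\bigcap\F$. Call $\A\subseteq\B$ \emph{full} if
$\B(p_\F)\subseteq\A$ for all such $\F\subseteq\A$. Every subfamily of
$\B$ lies in a least full family, its \emph{hull}. Taking hulls preserves
infinite cardinalities and commutes with increasing unions. For any
$\A\subseteq\B$ define the closed set
\[
X(\A)=\{x\in X:\B(x)\subseteq\A\}=X\setminus\bigcup(\B\setminus\A).
\]
Then
\begin{equation}\label{finite}
\text{if $\A$ is full and $x\notin X(\A)$, then $\B(x)\cap\A$ is finite.}
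\end{equation}
For suppose that $\B(x)\cap\A$ is infinite and $B\in\B(x)$. By sharpness,
$\bigcap\F\subseteq B$ for some non-empty finite
$\F\subseteq\B(x)\cap\A$. So $p_\F\in B$, and hence $B\in\A$.

If $|\A|<\kappa$, the inductive hypothesis applies to the normal space
$X(\A)$ and the traces on it of the members of $\A$. So $X(\A)$ has a
uniform base, and is therefore hereditarily metacompact.

A \emph{filtration} is a continuous increasing sequence $(\B_i)_{i\le\mu}$
of full families with $\B_0=\nowt$, $\B_\mu=\B$ and $|\B_i|<\kappa$ for
$i<\mu$. Each $B\in\B$ then lies in $\B_{i+1}\setminus\B_i$ for exactly
one $i<\mu$. By a \emph{shrinking} we mean an indexed open cover
$U=(U_B)_{B\in\B}$ of $X$ with $U_B\subseteq B$, where empty sets are
allowed. We write $U'\le U$ if $U'_B\subseteq U_B$ for all $B$, and we put
\[
U[\A]=\bigcup_{B\in\A}U_B,\qquad
Z(U)=\cl\{x:x\in U_B\text{ for infinitely many }B\}.
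\]
Every open cover of $X$ is refined by a shrinking. So it suffices to find,
for a given shrinking $U$, a shrinking $U'\le U$ with $Z(U')=\nowt$.

\begin{claim}\label{shrink}
Let $U$ be a shrinking and $(\B_i)$ a filtration. Let $(O_i)_{i<\mu}$ be
an increasing sequence of open sets with $\cl O_i\subseteq U[\B_i]$ for
all $i<\mu$. Then there is a shrinking $U'\le U$ such that
$Z(U')\cap O_{i+1}\subseteq X(\B_i)$ for all $i<\mu$.
\end{claim}

Write $X_i=X(\B_i)$. For $B\in\B_{i+1}\setminus\B_i$ put
$W_B=U_B\setminus\cl O_i$. These sets cover $X$, since each point lies in
$U[\B_{i+1}]\setminus U[\B_i]$ for some $i$. For each $i<\mu$, the space
$X_{i+1}$ is hereditarily metacompact. So there is a point finite family
of relatively open sets $R_B\subseteq W_B\cap X_{i+1}$, indexed by
$B\in\B_{i+1}\setminus\B_i$, with the same union as the corresponding sets
$W_B\cap X_{i+1}$. For these $B$ define
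\[
U'_B=W_B\setminus(X_{i+1}\setminus R_B).
\]
Then $U'$ is a shrinking and $U'\le U$.

Let $x\in O_{i+1}\setminus X_i$. If $B\notin\B_{i+1}$, then $W_B$ misses
$O_{i+1}$, so $x\notin U'_B$. By \eqref{finite}, $x\in U'_B$ for only
finitely many $B\in\B_i$. The same is true for
$B\in\B_{i+1}\setminus\B_i$: use \eqref{finite} if $x\notin X_{i+1}$, and
the choice of the $R_B$ if $x\in X_{i+1}$. So $U'$ is point finite on the
open set $O_{i+1}\setminus X_i$, which therefore misses $Z(U')$. This
proves the claim.

\medskip
Case 1: $\kappa$ is regular. Fix a shrinking $U$. Enumerate $\B$ without
repetitions as $\{B_\alpha:\alpha<\kappa\}$. For $\G\subseteq\B$ write
$\G\res\gamma=\{B_\alpha\in\G:\alpha<\gamma\}$, and let $A(\G)$ be the set
of $\gamma<\kappa$ such that
\begin{equation}\label{alt}
X(\B\res\gamma)\not\subseteq\bigcup(\G\res\gamma)
\quad\text{or}\quad
\cl\bigcup(\G\res\gamma)\not\subseteq U[\B\res\gamma].
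\end{equation}
The set $A(\G)\cap(\gamma+1)$ depends only on $\G\res\gamma$. If $\G$
covers $X$, the first alternative in \eqref{alt} never holds. If $\G$ does
not cover $X$, it holds for all sufficiently large $\gamma$, since each
$\B(x)$ is countable.

Suppose for a contradiction that every $A(\G)$ is stationary. Apply
Theorem~\ref{fleissner}(1) to the system
$A_f=A(\{B_\alpha:f(\alpha)=0\})$. We obtain families
$\cS_\gamma\subseteq\B\res\gamma$ such that
$\{\gamma\in A(\G):\G\res\gamma=\cS_\gamma\}$ is stationary for every
$\G\subseteq\B$. Let $E$ be the set of $\gamma$ for which there is a point
\[
y_\gamma\in\bigl(\cl\textstyle\bigcup\cS_\gamma\bigr)
\setminus U[\B\res\gamma],
\]
and fix such a point for each $\gamma\in E$. Let $C$ be a club such that
$\B(y_\beta)\subseteq\B\res\gamma$ whenever $\gamma\in C$ and
$\beta\in E\cap\gamma$. If $\beta<\gamma$ are in $E\cap C$ and
$y_\beta\in U_B$, then $B\in\B\res\gamma$, so $y_\gamma\notin U_B$. Since
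$U$ is an open cover, the points $y_\gamma$, for $\gamma\in E\cap C$, are
distinct and form a closed discrete set.

Take $\G$ and the sets $N(y_\gamma)$ as in ($\dagger$). There is a club
$C'\subseteq C$ such that, for $\gamma\in C'$, a member of $\G\res\gamma$
can meet $N(y_\beta)$ only if $\beta<\gamma$. Choose
$\gamma\in C'\cap A(\G)$ with $\G\res\gamma=\cS_\gamma$. As $\G$ is a
cover, the second alternative in \eqref{alt} holds, and so $\gamma\in E$.
But then $y_\gamma\in\cl\bigcup(\G\res\gamma)$, although its neighbourhood
$N(y_\gamma)$ misses $\bigcup(\G\res\gamma)$. This is the desired
contradiction.

Hence some $A(\G)$ is non-stationary, and this $\G$ covers $X$. The family
$\B\res\gamma$ is full for a club of $\gamma$, including $\gamma=0$, and
$0\notin A(\G)$. Let $(\gamma_i)_{i<\kappa}$ enumerate a club of such
ordinals that contains $0$ and misses $A(\G)$. Apply Claim~\ref{shrink}
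with $\B_i=\B\res\gamma_i$ and $O_i=\bigcup(\G\res\gamma_i)$. Each
$x\in X$ lies in $O_{i+1}\setminus O_i$ for some $i$, and
$X(\B_i)\subseteq O_i$. So the resulting shrinking $U'$ has
$Z(U')=\nowt$.

\medskip
Case 2: $\kappa$ is singular. Fix a continuous, strictly increasing
sequence of cardinals $(\kappa_i)_{i\le\mu}$ with $\kappa_0=0$,
$\kappa_1\ge\mu$ and $\kappa_\mu=\kappa$. Call a filtration
\emph{standard} if $|\B_i|\le\kappa_i$ for all $i$. Taking hulls of
initial segments of an enumeration of $\B$ shows that standard filtrations
exist. The \emph{height} of a point $x$ in a filtration is the least
$i\le\mu$ with $x\in X(\B_i)$.

\begin{claim}\label{descent}
Given a shrinking $U$ and a standard filtration $(\B_i)$, there are a
shrinking $U'\le U$ and a standard filtration $(\B'_i)$ such that every
point of $Z(U')$ has strictly smaller height in $(\B'_i)$ than in
$(\B_i)$.
\end{claim}

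For $0<i<\mu$, call $\cS\subseteq\B_i$ \emph{$i$-wide} if $\cl\bigcup\cS$
is not contained in $U[\A]$ for any $\A\subseteq\B$ with
$|\A|\le\kappa_i$. By GCH there are at most $\kappa_i^+$ such families. If
there are any, list them as $\cS_\alpha$, for
$\kappa_i\le\alpha<\kappa_i^+$, with each occurring $\kappa_i^+$ times.
These intervals of indices are disjoint for different $i$. By recursion
over all the indices used, choose
\[
y_\alpha\in\bigl(\cl\textstyle\bigcup\cS_\alpha\bigr)\setminus
U\bigl[\bigcup_{\beta<\alpha}\B(y_\beta)\bigr].
\]
This is possible because, when $\alpha<\kappa_i^+$, the family
$\bigcup_{\beta<\alpha}\B(y_\beta)$ has cardinality at most $\kappa_i$.
Each $U_B$ contains $y_\alpha$ for at most one $\alpha$. So these points
are distinct and form a closed discrete set.

Take $\G$ as in ($\dagger$) and put $O_i=\bigcup(\G\cap\B_i)$. The set
$O_i$ meets at most $\kappa_i$ of the sets $N(y_\alpha)$. If $\G\cap\B_i$
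were $i$-wide, $O_i$ would meet $\kappa_i^+$ of them. So for $0<i<\mu$
there are $B_{i,\alpha}\in\B$ such that
\[
\cl O_i\subseteq U[\{B_{i,\alpha}:\alpha<\kappa_i\}].
\]
We absorb these families into a continuous sequence by a device familiar
from Shelah's singular compactness theorem \cite{Sh}. For $j\le\mu$, let
$\B'_j$ be the hull of
\[
\B_j\cup\{B_{i,\alpha}:0<i<\mu,\ \alpha<\min(\kappa_i,\kappa_j)\}.
\]
Since $(\kappa_j)$ is continuous and $\mu\le\kappa_1$, this is a standard
filtration. Also $\cl O_i\subseteq U[\B'_i]$ for all $i<\mu$. Let $U'$ be
given by Claim~\ref{shrink} for $(\B'_i)$ and $(O_i)$.

Suppose that $x\in Z(U')$ has height $h$ in $(\B_i)$, and choose $G\in\G$
containing $x$. Then $G\in\B_h$, so $G\in\B_{i+1}$ for some $i<h$. Hence
$x\in Z(U')\cap O_{i+1}\subseteq X(\B'_i)$, and the height of $x$ in the
new filtration is at most $i$. This proves the claim.

\medskip
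Starting from a given shrinking $U^0$ and any standard filtration, apply
Claim~\ref{descent} repeatedly to get $U^0\ge U^1\ge U^2\ge\cdots$. The
closed sets $Z(U^n)$ have empty intersection, since the successive heights
of a common point would form an infinite decreasing sequence of ordinals.
Therefore
\[
U^*_B=\bigcup_{n\in\w}\bigl(U^n_B\setminus Z(U^n)\bigr)
\]
defines a shrinking $U^*\le U^0$. Given $x$, let $n$ be least with
$x\notin Z(U^n)$. Then $x\in U^*_B$ implies $x\in U^n_B$, and this holds
for only finitely many $B$. So $U^*$ is point finite, and the induction is
complete.
\end{proof}

The conclusion of Theorem~\ref{L} cannot be strengthened to metrizability.
Under CH, and so in $L$, there is a normal, metacompact, non-metrizable
Moore space \cite{Fl82}, and such a space has a uniform base.

Theorems~\ref{known} and~\ref{L}, together with Example~\ref{dowker},
settle Questions 1 and 2 of \cite{GKM} and the second part of Question 3.

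\begin{cor}
Each of the following statements holds if $V=L$ and fails in the model of
Example~\ref{dowker}. If ZFC is consistent, each is therefore independent
of ZFC.
\begin{enumerate}
\item Every collectionwise normal space with a sharp base is metrizable.
\item No Dowker space has a sharp base.
\item Every normal space with a sharp base is developable.
\item Every normal space with a sharp base is metacompact.
\end{enumerate}
\end{cor}

Some problems remain. Example~\ref{dowker} shows that ZFC cannot prove
normal spaces with a $\sigma$-disjoint base to be paracompact. It does not
show that a counterexample always exists, and by Theorem~\ref{L} and
Nagami's theorem a counterexample in $L$ could not have a sharp base.

\begin{qu}
Is there, in ZFC or under $V=L$, a Dowker space with a $\sigma$-disjoint
base?
\end{qu}

The continuum hypothesis fails in the model of Example~\ref{dowker}, and
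Case 1 of the proof of Theorem~\ref{L} uses more than cardinal arithmetic.

\begin{qu}
Does GCH imply that collectionwise normal spaces with a sharp base are
metrizable?
\end{qu}

A positive answer to our last question would strengthen the consistency of
the normal Moore space conjecture for metacompact spaces, and so would
require large cardinals \cite{Fl82}.

\begin{qu}
Is it consistent that every normal space with a sharp base is metrizable?
\end{qu}

\end{document}
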